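# A short construction of the monoidal model for rational SO(2)-spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnes proved that the differential objects in Greenlees' standard model for rational $SO(2)$-spectra carry a monoidal model structure generated by the dualisable objects. We give an elementary proof based on one construction, a direct sum with a triangular structure map. The proof also gives explicit generating acyclic cofibrations, indexed by short exact sequences of dualisable objects. We then deduce Barnes's monoidal Quillen equivalence with modules over a diagram of rings.

## 1. Introduction

### The category

All modules are $\mathbb Z$-graded. Let $R=\mathcal O_{\mathcal F}=\prod_{n\ge1}\mathbb Q[c_n]$ be the degreewise product, where $|c_n|=-2$, and put $c=(c_n)_n$. A finitely supported function $\nu:\mathbb Z_{\ge1}\to\mathbb Z_{\ge0}$ has an *Euler class*
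$$c^\nu=(c_n^{\nu(n)})_n=\sum_j \epsilon_jc^j ,$$
where $\epsilon_j$ is the idempotent supported on $\nu^{-1}(j)$. Let $T=\bigcup_\nu c^{-\nu}R$ be the localisation of $R$ at the Euler classes. The $R$-modules $c^{\pm\nu}R=\bigoplus_j\epsilon_jc^{\pm j}R$ are graded, finitely generated and projective.

An object $A$ of Greenlees' standard model $\mathcal A$ [Gr] consists of an $R$-module $N_A$ (the *nub*), a $\mathbb Q$-vector space $U_A$ (the *vertex*), and an $R$-linear map
$$\beta:N_A\longrightarrow T\otimes U_A$$
that becomes an isomorphism after localisation. We write $\operatorname{Hom}(A,B)_m$ for the space of pairs $f=(f_N,f_U)$ of maps of degree $m$ with $\beta f_N=f_U\beta$. Here and below we abbreviate $1\otimes f_U$ to $f_U$. Morphisms are the pairs of degree $0$. Tensor products are formed componentwise, with unit $\mathbf 1=(R\subset T\otimes\mathbb Q)$. A *sphere* is a shift of one of the objects $S^{\pm\nu}=(c^{\mp\nu}R\subset T\otimes \mathbb Q)$.

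An object of $d\mathcal A$ is an object of $\mathcal A$ with a square-zero endomorphism $d$ of degree $-1$. For $X,Y\in d\mathcal A$, the graded space $\operatorname{Hom}(X,Y)$ is a chain complex in the usual way. Objects of $\mathcal A$ are regarded as having zero differential.

### The theorem

Let $\mathcal P$ be a skeleton of the dualisable objects of $\mathcal A$. A short exact sequence $0\to Q\xrightarrow{a}W\xrightarrow{b}P\to0$ with terms in $\mathcal P$ has a total complex
$$E=\big(\Sigma^2Q\xrightarrow{\ a\ }\Sigma W\xrightarrow{\ b\ }P\big)\in d\mathcal A .$$
Let $\mathcal H$ be the set of these complexes. Let $i_n:\Sigma^{n-1}\mathbb Q\to D^n$ and $j_n:0\to D^n$ be the usual generating maps of $\mathrm{Ch}(\mathbb Q)$. With $n\in\mathbb Z$, $P\in\mathcal P$ and $E\in\mathcal H$, put
$$I=\{i_n\otimes P\},\qquad J=\{j_n\otimes P\}\cup\{i_n\otimes E\}.$$

**Theorem A.**

1. *The category $d\mathcal A$ has a model structure whose weak equivalences are the homology isomorphisms, with generating cofibrations $I$ and generating acyclic cofibrations $J$. The domains and codomains of these maps are finitely presentable.*
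2. *This model structure is proper and symmetric monoidal, and it satisfies the monoid axiom. The identity is a left Quillen equivalence to Greenlees' injective model structure.*
3. *The derived product is compatible with the smash product: there is a natural exact sequence*
$$0\to HX\otimes HY\to H(X\otimes^{\mathbf L}Y)\to\Sigma\operatorname{Tor}(HX,HY)\to0,$$
*whose outer terms are the functors occurring in Greenlees' Künneth sequence for a smash product. The derived product can be computed with the resolutions that define his* $\operatorname{Tor}$.

### Previous work

Apart from the set $J$ and the finiteness assertion, Theorem A is the main theorem of Barnes [Ba, Theorems 6.2 and 6.6, Corollary 6.3]. "Compatible" has the same meaning here as there. Barnes, Greenlees, Kędziorek and Shipley [BGKS] later used this theorem as an input to construct monoidal Quillen equivalences with rational $SO(2)$-spectra.

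Barnes's proof is the only one I know of. It uses:

- Greenlees' torsion functor and its exactness, for limits, function objects, the identification of the dualisable objects, and right properness;
- Greenlees' *wide spheres*, the facts that they generate and have projective nubs [Gr, 22.3.4 and 23.3.3], and a variant of their construction for cycles;
- Smith's existence theorem, with an accessibility argument that does not produce explicit acyclic cofibrations;
- a result of Barwick on cofibrant domains, for the monoid axiom.

Hovey [Ho2] and Cisinski–Déglise [CD] give general constructions of model structures from a family of generators. These concern chain complexes rather than differential objects, and they take a suitable generating family as a hypothesis.

### What is new

The proof below needs none of the four ingredients just listed, and it quotes no lemma about $\mathcal A$.

A wide sphere is defined as a submodule with specified generators. One must therefore prove that it is projective, and check relations in order to map out of it. We instead give the extra generator its own coordinate in the vertex. The nub is then visibly projective and there are no relations to check (Lemma 2). The same construction shows that every map from a dualisable object to an acyclic object factors through a member of $\mathcal H$ (Lemma 4). This yields the explicit set $J$, which appears to be new. The members of $\mathcal H$ have contractible nubs, so the monoid axiom is immediate.

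The triangular construction is modelled on the familiar description of an extension of vector bundles by a transition matrix. The idea of generating acyclic cofibrations from a set of acyclic cell complexes is taken from [CD].

### General results used

**(G)** A Grothendieck abelian category is complete, and every colimit-preserving functor out of it has a right adjoint.

**(K)** [Ho1, Theorem 2.1.19]. In a complete and cocomplete category, let $\mathcal W$ be a subcategory closed under retracts and two-out-of-three. Let $I,J$ be sets of maps with finitely presentable domains. Suppose that
$$J\text{-cell}\subset\mathcal W\cap I\text{-cof}\qquad\text{and}\qquad I\text{-inj}=\mathcal W\cap J\text{-inj}.$$
Then $I$ and $J$ generate a model structure with weak equivalences $\mathcal W$.

**(M)** [Ho1, 4.2.4 and 4.2.5], [SS, Lemma 3.5]. In a cofibrantly generated model category that is closed symmetric monoidal, each half of the pushout-product axiom may be checked on the generators. The monoid axiom holds if all transfinite composites of pushouts of maps $j\otimes X$, with $j\in J$ and $X$ arbitrary, are weak equivalences.

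## 2. Two formal observations

An object of $\mathcal A$ is a pair $(N,U)$ with an isomorphism $T\otimes_RN\cong T\otimes U$. The functors $T\otimes_R-$ and $T\otimes-$ are exact, preserve colimits and are strong symmetric monoidal. This has two consequences.

First, colimits, kernels and homology are computed componentwise. So $\mathcal A$ and $d\mathcal A$ are cocomplete abelian categories with exact filtered colimits, and $\otimes$ preserves colimits in each variable. An object with zero nub is zero. Hence **exactness and acyclicity can be tested on nubs**.

Second, **an object $P$ of $\mathcal A$ is dualisable if and only if $N_P$ is finitely generated and projective**. We use the definition of duality by evaluation and coevaluation maps, which in a closed category is equivalent to the definition by function objects [LMS, III.1]. The condition is necessary because the nub functor is strong monoidal. If it holds, then $T\otimes U_P$ is finitely generated over $T$, so $U_P$ is finite-dimensional. The duals of $N_P$ and $U_P$, glued by the inverse transpose of the structure isomorphism, then form a dual of $P$, with componentwise evaluation and coevaluation.

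Thus $\mathcal P$ is a set. Up to isomorphism it contains the spheres and is closed under shifts, finite sums and tensor products. For $P\in\mathcal P$, the functor
$$\operatorname{Hom}(P,X)=\operatorname{Hom}_R(N_P,N_X)\times_{\operatorname{Hom}_R(N_P,\,T\otimes U_X)}\operatorname{Hom}_{\mathbb Q}(U_P,U_X)$$
commutes with filtered colimits in $X$. So an object of $d\mathcal A$ whose underlying object is dualisable is finitely presentable. This applies to the domains and codomains of $I$ and $J$.

## 3. Twisted sums

Let $Q,P\in\mathcal A$, and let $\tau:N_P\to T\otimes U_Q$ be any $R$-linear map of degree $0$. Define the *twisted sum* $Q\oplus_\tau P$ to have nub $N_Q\oplus N_P$, vertex $U_Q\oplus U_P$, and structure map
$$\begin{pmatrix}\beta&\tau\\0&\beta\end{pmatrix}.$$
This triangular matrix is invertible after localisation. So we have an object of $\mathcal A$ and an exact sequence
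$$0\to Q\xrightarrow{\ a\ } Q\oplus_\tau P\xrightarrow{\ b\ } P\to0. \tag{1}$$
If $Q$ and $P$ are dualisable, then so is $Q\oplus_\tau P$, because its nub is $N_Q\oplus N_P$.

**Lemma 1 (clearing denominators).** *Let $A\in\mathcal A$, let $M$ be a finitely generated $R$-module, and let $k:M\to T\otimes U_A$ be $R$-linear of degree $m$. Then $k=\sigma_U\tau$ for some finite sum of spheres $Q$, some $\sigma\in\operatorname{Hom}(Q,A)_m$, and some $R$-linear $\tau:M\to T\otimes U_Q$ of degree $0$.*

*Proof.* After shifting $A$ we may assume $m=0$. The image of $k$ lies in $T\otimes V$ for a finite-dimensional graded subspace $V\subset U_A$. The cokernel of $\beta$ localises to zero, so $c^\nu R\otimes V\subset\operatorname{im}\beta$ for some $\nu$. By projectivity this inclusion lifts to a map $\sigma_N:c^\nu R\otimes V\to N_A$. Take $Q=S^{-\nu}\otimes V$, let $\sigma_U$ be the inclusion of $V$, and let $\tau$ be $k$ with its target restricted. ∎

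Let $\mathcal G$ be the set of twisted sums $Q\oplus_\tau\Sigma^n\mathbf 1$ in which $Q$ is a finite sum of spheres. These objects are dualisable.

**Lemma 2.** *For $A\in\mathcal A$, every homogeneous $x\in N_A$ lies in the image of a morphism $G\to A$ with $G\in\mathcal G$.*

*Proof.* Let $h:\Sigma^{|x|}R\to N_A$ send the generator to $x$, and write $\beta h=\sigma_U\tau$ by Lemma 1. The maps $(\sigma_N,h)$ on nubs and $(\sigma_U,0)$ on vertices form a morphism $Q\oplus_\tau\Sigma^{|x|}\mathbf 1\to A$, since
$$(\sigma_U,\,0)\begin{pmatrix}\beta&\tau\\0&\beta\end{pmatrix}=(\sigma_U\beta,\ \sigma_U\tau)=\beta\,(\sigma_N,\,h).\qquad∎$$

**Corollary 3.**

(a) *The categories $\mathcal A$ and $d\mathcal A$ are Grothendieck categories. They are complete and closed monoidal.*

(b) *If $\operatorname{Hom}(G,p)$ is surjective for all $G\in\mathcal G$, then $p$ is an epimorphism.*

(c) *If $\operatorname{Hom}(G,Z)$ is acyclic for all $G\in\mathcal G$, then $Z\in d\mathcal A$ is acyclic.*

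*Proof.* Lemma 2 shows that $\mathcal G$ generates $\mathcal A$, which gives (b). Chain maps $D^n\otimes G\to X$ correspond to elements of $\operatorname{Hom}(G,X)_n$, so the objects $D^n\otimes G$ generate $d\mathcal A$. With (G), this gives (a).

For (c), let $x\in N_Z$ be a homogeneous cycle. By Lemma 2 it lies in the image of some $f:G\to\ker d\subset Z$. By hypothesis $f=dg$ for some $g$, so $x$ is a boundary. ∎

**Lemma 4.** *If $P\in\mathcal P$ and $Z\in d\mathcal A$ is acyclic, then every chain map $f:P\to Z$ factors through some $E\in\mathcal H$.*

*Proof.* The complexes $N_Z$, $U_Z$ and $T\otimes U_Z$ are acyclic, and $N_P$ and $U_P$ are projective. Choose maps $h:N_P\to N_Z$ and $v:U_P\to U_Z$ of degree $1$ with
$$dh=f_N,\qquad dv=f_U .$$
Then $d(\beta h-v\beta)=\beta f_N-f_U\beta=0$. Hence
$$\beta h-v\beta=dk$$
for some $k:N_P\to T\otimes U_Z$ of degree $2$. By Lemma 1, write $k=\sigma_U\tau$ with $\sigma\in\operatorname{Hom}(Q,Z)_2$.

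Put $g_N=(d\sigma_N,h)$ and $g_U=(d\sigma_U,v)$. These define an element $g\in\operatorname{Hom}(Q\oplus_\tau P,Z)_1$, since
$$(d\sigma_U,\,v)\begin{pmatrix}\beta&\tau\\0&\beta\end{pmatrix}=(d\sigma_U\beta,\ dk+v\beta)=\beta\,(d\sigma_N,\,h).$$
In the notation of (1) we have $d\sigma=ga$, $dg=fb$ and $df=0$. So $(\sigma,g,f)$ is a chain map from the total complex of (1) to $Z$, and it restricts to $f$ on $P$. ∎

## 4. Proof of Theorem A(1) and (2)

### The generating maps

Call a monomorphism in $d\mathcal A$ *semisplit* if it splits when the differentials are forgotten. All maps in $I$ and $J$ are semisplit.

A semisplit monomorphism $X\to Y$ with cokernel $P\in\mathcal P$ is a pushout of $i_0\otimes P$. The attaching map is $ds$, where $s:P\to Y$ is a section in $\mathcal A$. Filtering the cokernels, we see that $j_n\otimes P$ is a composite of two such maps and $i_n\otimes E$ is a composite of three. Hence
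$$J\subset I\text{-cell}. \tag{2}$$

A short exact sequence of dualisable objects splits on nubs, so each $E\in\mathcal H$ has contractible nub. Thus the cokernel of every $j\in J$ has contractible nub, and this remains true after tensoring with any $X\in d\mathcal A$. It follows that $j\otimes X$ is a monomorphism with acyclic cokernel. Such maps are closed under pushouts and transfinite composites, so
$$\{\,j\otimes X : j\in J,\ X\in d\mathcal A\,\}\text{-cell}\ \subset\ \mathcal W, \tag{3}$$
where $\mathcal W$ is the class of homology isomorphisms.

### The model structure

In $\mathrm{Ch}(\mathbb Q)$, the maps with the right lifting property for all $j_n$ are the surjections. Those with the right lifting property for all $i_n$ are the surjections with acyclic kernel. By adjunction, a map $p$ in $d\mathcal A$ with kernel $Z$ lies

- in $I$-inj if and only if every $\operatorname{Hom}(P,p)$ is surjective and every $\operatorname{Hom}(P,Z)$ is acyclic;
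- in $J$-inj if and only if every $\operatorname{Hom}(P,p)$ is surjective and every $\operatorname{Hom}(E,Z)$ is acyclic.

Here $P$ ranges over $\mathcal P$ and $E$ over $\mathcal H$. In the second case surjectivity of $\operatorname{Hom}(E,p)$ is automatic, because the underlying object of $E$ is dualisable. In both cases $p$ is an epimorphism by Corollary 3(b), so $p\in\mathcal W$ exactly when $Z$ is acyclic.

If $p\in I$-inj, then $p\in J$-inj by (2), and $p\in\mathcal W$ by Corollary 3(c).

Conversely, let $p\in\mathcal W\cap J$-inj, so that $Z$ is acyclic. By Lemma 4, each chain map $P\to Z$ factors through some $E\in\mathcal H$. It is therefore null-homotopic, because $\operatorname{Hom}(E,Z)$ is acyclic. Since $\mathcal P$ is closed under shifts, every $\operatorname{Hom}(P,Z)$ is acyclic, and $p\in I$-inj.

Finally, (2) and (3) give $J\text{-cell}\subset\mathcal W\cap I\text{-cof}$. Now (K) proves part (1). The second bullet describes the fibrations. In particular,
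$$Z\text{ is fibrant}\iff\operatorname{Hom}(E,Z)\text{ is acyclic for all }E\in\mathcal H. \tag{4}$$

### Monoidality and properness

The unit is dualisable, hence cofibrant. The pushout-product of two semisplit monomorphisms is a semisplit monomorphism whose cokernel is the tensor product of the two cokernels. For two maps in $I$ this cokernel is a dualisable object with zero differential, so the pushout-product is a cofibration. By (M), all pushout-products of cofibrations are cofibrations. For a map in $I$ and a map in $J$ the cokernel has contractible nub, so the pushout-product is also a weak equivalence. This proves the pushout-product axiom. The monoid axiom follows from (3) and (M).

Cofibrations are monomorphisms and fibrations are epimorphisms. In an abelian category, pushing out a monomorphism gives a monomorphism with the same cokernel, and dually. So the five lemma gives left and right properness.

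Greenlees' injective model structure has the same weak equivalences, and its cofibrations are all the monomorphisms. The identity is therefore a left Quillen equivalence to it. This proves part (2). ∎

## 5. Proof of Theorem A(3)

We first recall the statement with which compatibility is asserted. For rational $SO(2)$-spectra $\mathsf X,\mathsf Y$, Greenlees [Gr, Theorem 24.1.2] gives an exact sequence
$$0\to\pi^{\mathcal A}_*\mathsf X\otimes\pi^{\mathcal A}_*\mathsf Y\to\pi^{\mathcal A}_*(\mathsf X\wedge\mathsf Y)\to\Sigma\operatorname{Tor}(\pi^{\mathcal A}_*\mathsf X,\pi^{\mathcal A}_*\mathsf Y)\to0 .$$
His $\operatorname{Tor}(A,B)$ is $H_1(F_\bullet\otimes B)$, where $F_\bullet\to A$ is a resolution by sums of wide spheres.

Call an object *torsion-free* if its structure map is injective. Sums of wide spheres are torsion-free by definition, and this is all we need to know about them. Cofibrant objects are torsion-free because their nubs are projective as graded modules. Subobjects of torsion-free objects are torsion-free.

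*Torsion-free objects have flat nubs.* Indeed, every homogeneous element of $R$ is a unit times $\epsilon c^j$ for an idempotent $\epsilon$. After refining idempotents, any finitely generated graded ideal $\mathfrak a$ is a direct sum of ideals $\epsilon c^jR$, and so is projective. Thus $\operatorname{Tor}^R_2(R/\mathfrak a,-)=0$, and the ideal criterion shows that submodules of flat modules are flat. Apply this to $N\subset T\otimes U$.

Consequently, for *any* torsion-free resolution $F_\bullet\to A$, the object $H_1(F_\bullet\otimes B)$ has nub $\operatorname{Tor}_1^R(N_A,N_B)$ and vertex $0$. So every such resolution computes Greenlees' $\operatorname{Tor}(A,B)$.

The classical Künneth argument now applies. Let $X\in d\mathcal A$ be torsion-free, with cycles $Z$ and boundaries $B$, and let $Y$ be arbitrary. Since $B$ has flat nub, the sequence
$$0\to Z\otimes Y\to X\otimes Y\to\Sigma B\otimes Y\to0$$
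is exact. By flatness of $B$ and $Z$, its connecting map in homology is the map $B\otimes HY\to Z\otimes HY$ induced by inclusion. Since $B\to Z$ is a torsion-free resolution of $HX$, we obtain a natural exact sequence
$$0\to HX\otimes HY\to H(X\otimes Y)\to\Sigma\operatorname{Tor}(HX,HY)\to0 .$$

Taking $X$ and $Y$ cofibrant gives the sequence in Theorem A(3). Comparing with cofibrant replacements, the five lemma shows that $X\otimes^{\mathbf L}Y\simeq X\otimes Y$ whenever $X$ is torsion-free. In particular this holds when $X$ is the total complex of one of Greenlees' resolutions. This completes the proof of Theorem A. ∎

## 6. Comparison with modules over a diagram of rings

The same lemmas give Barnes's second theorem [Ba, Theorem 7.6], again without a formula for the torsion functor. A non-monoidal version is due to Greenlees and Shipley [GS2].

Let $\mathcal M=dR_\bullet\text{-mod}$ be the category of diagrams $(M\to L\leftarrow V)$. Here $M$, $L$ and $V$ are differential graded modules over $R$, $T$ and $\mathbb Q$, and the arrows are $R$-linear and $\mathbb Q$-linear respectively. This category has a stable, proper, cellular, monoidal model structure, with weak equivalences and cofibrations defined objectwise from the projective model structures [GS1, §3]. An object is fibrant when both arrows are surjective. The functor
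$$\iota:d\mathcal A\to\mathcal M,\qquad \iota X=(N_X\to T\otimes U_X\leftarrow U_X),$$
is fully faithful and strong symmetric monoidal. It preserves colimits, so by (G) it has a right adjoint $\Gamma$.

Let $K$ be the set of objects $\iota S$ with $S$ a sphere. The right Bousfield localisation $K\text{-cell-}\mathcal M$ exists because $\mathcal M$ is right proper and cellular [Hi, Theorem 5.1.1]. It has the same fibrations and acyclic cofibrations as $\mathcal M$. Its weak equivalences are the *$K$-equivalences*, the maps inducing isomorphisms on $[\iota S,-]$ for all spheres $S$.

**Theorem B.** *The model category $K\text{-cell-}\mathcal M$ is symmetric monoidal, and*
$$\iota:d\mathcal A\rightleftarrows K\text{-cell-}\mathcal M:\Gamma$$
*is a symmetric monoidal Quillen equivalence.*

*Proof.* The functor $\iota$ preserves homology isomorphisms and sends $I$ to objectwise cofibrations. So it is left Quillen as a functor to $\mathcal M$. It commutes with tensoring by rational complexes, so $\operatorname{Hom}(\iota X,Y)\cong\operatorname{Hom}(X,\Gamma Y)$. In particular, $[\iota S,Y]_*=H_*\operatorname{Hom}(S,\Gamma Y)$ for fibrant $Y$.

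*Step 1. A map $f$ between fibrant objects is a $K$-equivalence if and only if $\Gamma f$ is a homology isomorphism.*

The mapping cone $Z$ of $\Gamma f$ is fibrant by (4). The map $f$ is a $K$-equivalence exactly when $\operatorname{Hom}(S,Z)$ is acyclic for every sphere $S$. This holds if $Z$ is acyclic, since then $Z\to0$ lies in $I$-inj.

Conversely, suppose that it holds. Let $G=Q\oplus_\tau\Sigma^n\mathbf 1\in\mathcal G$, and let $E$ be the total complex of its sequence (1). The acyclic complex $\operatorname{Hom}(E,Z)$ has a three-step filtration whose quotients are shifts of $\operatorname{Hom}(Q,Z)$, $\operatorname{Hom}(G,Z)$ and $\operatorname{Hom}(\mathbf 1,Z)$. The outer two are acyclic, hence so is the middle one. By Corollary 3(c), $Z$ is acyclic.

*Step 2. The adjunction is Quillen and its target is monoidal.*

Let $f$ be a fibration in $\mathcal M$. By the long exact sequence, $f$ is a $K$-equivalence if and only if $\ker f\to0$ is one. By Step 1, this happens if and only if $\Gamma\ker f=\ker\Gamma f$ is acyclic, that is, if and only if the fibration $\Gamma f$ is acyclic.

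This shows that the adjunction is Quillen. It also shows that the cofibrations of $K\text{-cell-}\mathcal M$ are generated by $\iota I$ and the acyclic cofibrations of $\mathcal M$. The pushout-product axiom therefore follows from those for $d\mathcal A$ and $\mathcal M$. The unit $\iota\mathbf 1$ is cofibrant.

*Step 3. The derived unit is a homology isomorphism.*

Let $X=(N\subset T\otimes U)$ be cofibrant, and let $N'$ be the mapping fibre of $T\otimes U\to(T\otimes U)/N$. The projection $N'\to T\otimes U$ is surjective and its kernel localises to zero. So it defines an object $X'\in d\mathcal A$, and the inclusion $X\to X'$ is a homology isomorphism. Choose a fibrant replacement $\iota X'\to Y$ in $\mathcal M$.

For $P\in\mathcal P$ and any object of $\mathcal M$ we have
$$\operatorname{Hom}\big(\iota P,(M\to L\leftarrow V)\big)=\operatorname{Hom}_R(N_P,M)\times_{\operatorname{Hom}_R(N_P,L)}\operatorname{Hom}_{\mathbb Q}(U_P,V).$$
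By projectivity, each of the three terms preserves homology isomorphisms, and the pullback is a homotopy pullback whenever $M\to L$ is surjective. This surjectivity holds for both $\iota X'$ and $Y$. Therefore $\operatorname{Hom}(P,X')\to\operatorname{Hom}(P,\Gamma Y)$ is a homology isomorphism for every $P$. Corollary 3(c), applied to the mapping cone, shows that $X'\to\Gamma Y$ is a homology isomorphism. Hence so is the derived unit $X\to\Gamma Y$.

A Quillen adjunction is a Quillen equivalence if its derived unit is a weak equivalence and its right adjoint reflects weak equivalences between fibrant objects [Ho1, Corollary 1.3.16]. Steps 1 and 3 verify these conditions. ∎
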